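\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Parameterized and Approximation Complexity of\\ Metric Dimension on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices resolves a graph if every vertex is identified by its distances to the set, and \MD{} asks for a smallest such set. D\'iaz, Pottonen, Serna, and van Leeuwen proved that this problem is NP-complete on planar graphs of maximum degree~$6$. They asked whether on planar graphs it is fixed-parameter tractable or approximable within a constant factor, and whether it is hard on irregular grids. We answer these questions with one construction, which produces induced subgraphs of the square grid of maximum degree~$3$. First, we show that on such graphs \MD{} is NP-complete, and W[2]-complete when parameterized by the size of the solution. Then, we show that it has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$, and no $o(\log n)$-approximation unless $\mathrm{NP}=\mathrm{ZPP}$. The degree bound and the logarithmic bound are best possible.
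\end{abstract}

\section{Introduction}

This paper asks whether planarity makes the \MD{} problem any easier. Let $G$ be a connected graph with distance function $d$. A vertex $z$ \emph{resolves} two vertices $x,y$ if $d(z,x)\neq d(z,y)$. A \emph{resolving set} contains such a vertex for every two distinct vertices of $G$, and its members are called \emph{landmarks}. The \emph{metric dimension} $\md(G)$ is the least size of a resolving set, and \MD{} asks whether $\md(G)\le k$. These notions go back to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}.

On general graphs the problem is well understood. It is NP-complete~\cite{GJ}, it can be solved in time $n^{k+O(1)}$ by exhaustive search, and it has an $O(\log n)$-approximation algorithm~\cite{KRR}. Hartung and Nichterlein~\cite{HN} showed that, even for maximum degree three, it is W[2]-complete for the parameter $k$ and NP-hard to approximate within $o(\log n)$. Their reduction does not produce planar graphs.

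The study of planar graphs was started by D\'iaz, Pottonen, Serna, and van Leeuwen~\cite{DPSL}. They proved NP-completeness on planar graphs of maximum degree~$6$ and gave a polynomial-time algorithm for outerplanar graphs. Hoffmann and Wanke~\cite{HW} extended the hardness to Gabriel unit disk graphs. Later work concentrated on width parameters. Bonnet and Purohit~\cite{BP} proved W[1]-hardness for the parameter treewidth, and Li and Pilipczuk~\cite{LP} proved NP-hardness for treewidth~$24$. Very recently, Benoit~\cite{Benoit} proved NP-completeness on series-parallel graphs and on $2$-outerplanar graphs, and Chakraborty, Ordyniak, and Siebertz~\cite{COS} reported NP-completeness on planar graphs of bag-connected treewidth three. On the positive side, the problem is fixed-parameter tractable in $k$ on graphs of bounded treelength~\cite{BFGR}.

Three questions raised in~\cite{DPSL} have, to our knowledge, remained open.
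\begin{enumerate}
\item Is \MD{} on planar graphs fixed-parameter tractable in $k$? (See also~\cite{HN}.)
\item Does it have an approximation scheme, or at least a constant-factor approximation, on planar graphs?
\item What is its complexity on irregular grids?
\end{enumerate}
The planar reductions above do not settle the first two questions, because they place a forced landmark in each of a large number of gadgets.

\paragraph{Our Results}
A \emph{grid graph} is a finite connected induced subgraph of the square lattice. Grid graphs are planar and bipartite. We prove that the following hold for \MD{} on grid graphs of maximum degree~$3$.
\begin{itemize}
\item The problem is NP-complete, and W[2]-complete for the parameter $k$. It has no $g(k)\,n^{o(k)}$-time algorithm unless the Exponential Time Hypothesis (ETH) fails (Theorem~\ref{thm:w2}).
\item For some $\varepsilon>0$, it has no polynomial-time $\varepsilon\log n$-approximation unless $\mathrm{NP}=\mathrm{ZPP}$ (Theorem~\ref{thm:log}).
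\item It is NP-hard to approximate within any constant factor (Theorem~\ref{thm:const}).
\end{itemize}
This strengthens the NP-completeness theorem of~\cite{DPSL}, answers the first two questions in the negative, and answers the third for grids with holes. The degree cannot be lowered, since connected graphs of maximum degree~$2$ are paths and cycles. The first two bounds match the algorithms for general graphs, up to a constant factor in the exponent and in the ratio respectively. Our graphs have unbounded treewidth, so our results do not imply those of~\cite{Benoit,COS}.

\paragraph{Overview of the Construction}
As in~\cite{DPSL,HN,BP}, we use twin vertices to force landmarks that resolve all but some designated pairs. We need only two forced landmarks. They sit at the top corners of a brick wall and read off the coordinates of every vertex, just as two corners resolve a full grid~\cite{KRR}. All bricks have the same width, and the instance is stored in the offsets between consecutive layers of bricks. The key fact is that the distances from a vertex to the bottom row form a convex sequence whose slopes are the offsets below that vertex, \emph{in sorted order}. Gadgets hanging from the bottom row compare sums of these slopes with prescribed thresholds. Storing data in the distances across a grid is a known idea for edge-weighted planar graphs; see Abboud and Dahlgaard~\cite{AD}.

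\paragraph{Overview of the Reductions}
All reductions start from \textsc{Hitting Set}. For W[2]-hardness, $k$ gadgets confine the landmarks to the middle of the wall, and there the height of a landmark selects a vertex of the hypergraph. This relies on a tight budget, so approximation needs a different argument. We show that the wall simulates, up to a factor of four, the problem of piercing curves whose pairwise differences are monotone (approaching pseudolines, in the terminology of~\cite{FPS}). We then realize a blown-up copy of an arbitrary hypergraph by such curves. The blow-up can be chosen at random, in the spirit of the work of Kumar, Arya, and Ramesh~\cite{KAR} on set systems with intersection one. It can also be chosen explicitly, using the generalized inner product of Babai, Nisan, and Szegedy~\cite{BNS}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. The square lattice has vertex set $\Z^2$, and two points are adjacent if their $\ell_1$-distance is~$1$. In a grid graph, a path that is monotone in both coordinates is a shortest path.

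Every hypergraph has at least one edge, and its edges are nonempty. A \emph{hitting set} of a hypergraph $H$ is a set of vertices that meets every edge, and $\tau(H)$ is the least size of a hitting set. We use three known results.

\begin{theorem}[\cite{GJ,DF,CHKX}]\label{thm:hs}
Deciding whether $\tau(H)\le k$ is NP-complete, and W[2]-complete for the parameter $k$. Unless ETH fails, it cannot be done in time $g(k)\,(|V(H)|+|E(H)|)^{o(k)}$ for any computable function $g$.
\end{theorem}

\begin{theorem}[\cite{RS,AMS}]\label{thm:rs}
There is a constant $c_0>0$ such that, given $H$ and $k$, it is NP-hard to distinguish $\tau(H)\le k$ from $\tau(H)>c_0k\log(|V(H)|+|E(H)|)$.
\end{theorem}

\begin{theorem}[\cite{DGKR}]\label{thm:dgkr}
For every fixed $f\ge3$, given an $f$-uniform hypergraph $H$ and $k$, it is NP-hard to distinguish $\tau(H)\le k$ from $\tau(H)>(f-2)k$.
\end{theorem}

\section{Characterizing Resolving Sets of Walls}\label{sec:wall}

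In this section, we define a numerical object called a plan and turn it into a grid graph. We then describe the resolving sets of that graph in terms of the plan. The later sections use only the definitions of Section~\ref{sec:plans}, Lemma~\ref{lem:thin}, and Theorem~\ref{thm:wall}.

\subsection{Plans}\label{sec:plans}

\begin{definition}
A \emph{plan} consists of a positive integer $w$, a nonempty sequence of integer \emph{prices} $p_1,\dots,p_T$ with $|p_t|<w$, and a nonempty list of \emph{probes} $\pi_1,\dots,\pi_N$. A probe is a tuple of integers $(a,b,c,\alpha,\beta)$ with
\[
a<b<c,\qquad |\alpha|<w(b-a),\qquad |\beta|<w(c-b).
\]
The numbers $a,b,c$ are its \emph{ports} and $[a,c]$ is its \emph{span}. We require that the span of a probe contains no port of a later probe. Let $K$ be the largest absolute value of a port. The \emph{size} of the plan is $w+T+N+K$.
\end{definition}

For $0\le t\le T$, let $p^t(1)\le\dots\le p^t(t)$ be the prices $p_1,\dots,p_t$ in sorted order. Put $p^t(r)=-w$ for $r\le0$ and $p^t(r)=w$ for $r>t$. A \emph{position} is a pair $(t,j)$ with $0\le t\le T$ and $j\in\Z$, and we call $t$ its \emph{time}. For integers $a<b$, define
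\[
\sigma_{t,j}(a,b)=\sum_{i=a}^{b-1}p^t(j-i).
\]

\begin{definition}
The position $(t,j)$ \emph{detects} the probe $(a,b,c,\alpha,\beta)$ if $\sigma_{t,j}(a,b)>\alpha$ and $\sigma_{t,j}(b,c)<\beta$. The set of probes that it detects is denoted by $\Det(t,j)$.
\end{definition}

Let $\lambda$ be an integer with $|\lambda|<w$ that is not a price. The \emph{thin probe} with \emph{center} $b$ and \emph{level} $\lambda$ is $(b-1,b,b+1,\lambda,\lambda)$.

\begin{lemma}\label{lem:thin}
The position $(t,j)$ detects the thin probe with center $b$ and level $\lambda$ if and only if $j=b+|\{s\le t: p_s<\lambda\}|$.
\end{lemma}
\begin{proof}
The two conditions say that $p^t(j-b)<\lambda<p^t(j-b+1)$.
\end{proof}

\subsection{The Graph of a Plan}

Fix a plan. We describe a drawing made of horizontal and vertical segments. The lattice points and unit edges on these segments form the graph $G$.

We begin with the wall. Put $p_{T+1}=0$ and $X(t,j)=4wj-2\sum_{s=1}^{t}(w-p_s)$. For $t\ge1$ we have
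\begin{equation}\label{eq:offset}
X(t,j)=X(t-1,j)-2(w-p_t)=X(t-1,j-1)+2(w+p_t),
\end{equation}
so $X(t,j)$ lies strictly between $X(t-1,j-1)$ and $X(t-1,j)$.
\begin{itemize}
\item For $0\le t\le T$, \emph{row} $t$ is the horizontal segment at height $2t$ from abscissa $X(t+1,-K)$ to abscissa $X(t+1,K+t+1)$.
\item The \emph{nodes} of row $t$ are the points $v_{t,j}=(X(t,j),2t)$ with $-K\le j\le K+t$. They are interior points of the row.
\item For $t\ge1$, a vertical \emph{rung} of length $2$ joins each node of row $t$ to row $t-1$. The two outermost rungs land on the ends of row $t-1$.
\item Let $o_L$ and $o_R$ be the left and right ends of row $T$. Each of them gets two \emph{leaves}, one above it and one on its outer side.
\end{itemize}

Next, we attach a gadget for each probe $\pi_i=(a,b,c,\alpha,\beta)$; see Figure~\ref{fig:gadget}. Let $A=4wa$, $B=4wb$, and $C=4wc$ be the abscissae of the nodes $v_{0,a}$, $v_{0,b}$, and $v_{0,c}$. Put
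\begin{equation}\label{eq:shift}
B'=\frac{A+B}{2}-2\alpha,\qquad B''=B'+\frac{C-B}{2}-2\beta .
\end{equation}
These numbers are even. The bounds on $\alpha$ and $\beta$ give $A<B'<B$ and $B'<B''<C$. The gadget consists of
\begin{itemize}
\item two vertical \emph{sides} at abscissae $A$ and $C$, from height $0$ to height $-8i-6$;
\item three horizontal \emph{bars} between the sides, at heights $-8i$, $-8i-4$, and $-8i-6$;
\item a \emph{leg} from $(B,0)$ to $(B,-8i)$, and a \emph{link} from $(B',-8i)$ to $(B',-8i-4)$;
\item a \emph{stub} from $(B'',-8i-4)$ up to the point $x_i=(B'',-8i-2)$.
\end{itemize}
Let $y_i=(B'',-8i-6)$. A vertex is \emph{inside} the gadget if it belongs to the gadget and has negative height. For $z\in V(G)$, let $\Res(z)$ be the set of probes $\pi_i$ such that $z$ resolves $x_i,y_i$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (-1,0)--(9,0) node[right]{row $0$};
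\draw (0,0)--(0,-3.2)--(8,-3.2)--(8,0);
\draw (0,-1.1)--(8,-1.1) node[right]{$-8i$};
\draw (0,-2.5)--(8,-2.5) node[right]{$-8i-4$};
\node[right] at (8,-3.2) {$-8i-6$};
\draw (4,0)--(4,-1.1);
\draw (2.3,-1.1)--(2.3,-2.5);
\draw (5.5,-2.5)--(5.5,-1.8);
\fill (0,0) circle (2pt) node[above]{$A$};
\fill (4,0) circle (2pt) node[above]{$B$};
\fill (8,0) circle (2pt) node[above]{$C$};
\node[above] at (2.3,-1.1) {$B'$};
\node[below] at (5.5,-2.5) {$B''$};
\fill (5.5,-1.8) circle (2.5pt) node[right]{$x_i$};
\fill (5.5,-3.2) circle (2.5pt) node[below]{$y_i$};
\end{tikzpicture}
\caption{The gadget of the probe $\pi_i$.}\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:grid}
$G$ is a grid graph of maximum degree~$3$, and it can be constructed in time polynomial in the size of the plan.
\end{lemma}
\begin{proof}
The gadget of $\pi_i$ lies in the box $[A,C]\times[-8i-6,0]$. At these heights a later gadget has only its sides and its leg, which avoid the box by the condition on spans. Hence, the gadgets are disjoint. By~\eqref{eq:offset}, no rung lands on a node. Together with $B\ne B'\ne B''$, this shows that all degrees are at most~$3$.

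Apart from the four edges to the leaves, all segments have endpoints with two even coordinates. Thus no vertex has two odd coordinates. Consider a vertex other than a leaf that has one odd coordinate. It is interior to a segment, two of its lattice neighbors are on that segment, and the other two have two odd coordinates. Similarly, the only lattice neighbor of a leaf that belongs to $G$ is $o_L$ or $o_R$. Every lattice edge has an end with an odd coordinate, so $G$ is an induced subgraph. Connectivity and the time bound are clear.
\end{proof}

\begin{lemma}\label{lem:forced}
$\md(G)-2$ is the least size of a set $Z\subseteq V(G)$ such that $\bigcup_{z\in Z}\Res(z)$ contains all probes. Moreover, $\Res(z)=\emptyset$ for each of the four leaves $z$.
\end{lemma}
\begin{proof}
Let $v=(x,y)$ be a vertex that is neither one of the four leaves nor one of the two upper vertices of a stub. Then $v$ has a path to $o_L$ that only goes left and up: go up on vertical segments, and follow each row or bar to its left end. Symmetrically, $v$ has a path to $o_R$ that only goes right and up. If $x_L$ and $x_R$ are the abscissae of $o_L$ and $o_R$, then
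\[
d(o_L,v)=(x-x_L)+(2T-y),\qquad d(o_R,v)=(x_R-x)+(2T-y).
\]
These two values determine $(x,y)$. The two upper vertices of the stub of $\pi_i$ have the values that these formulas assign to the points $(B'',-8i-5)$ and $(B'',-8i-6)$. The first point is not a vertex of $G$, and the second is $y_i$. Hence, among the vertices other than the four leaves, the pairs resolved by neither $o_L$ nor $o_R$ are exactly the pairs $x_i,y_i$. The same is true if we replace $o_L$ and $o_R$ by adjacent leaves. In particular, $\Res(z)=\emptyset$ for the leaves.

The two leaves at $o_L$ are resolved only by themselves, and likewise at $o_R$. So a resolving set contains at least two leaves, and its other vertices resolve all pairs $x_i,y_i$.

Conversely, add to $Z$ a leaf $u_L$ at $o_L$ and a leaf $u_R$ at $o_R$. It remains to check the pairs that contain one of the other two leaves, say the second leaf $u$ at $o_L$. The only vertex other than $u$ at distance $2$ from $u_L$ is the neighbor of $o_L$ on row $T$. This vertex is closer to $u_R$ than $u$ is.
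\end{proof}

\subsection{Distances in the Wall}

We now compute the distances from the nodes to row $0$. We first observe that a shortest path may descend at the first opportunity.

\begin{lemma}\label{lem:descend}
Let $z$ be a vertex of row $t$ and let $u$ be a node of row $0$. Some shortest path from $z$ to $u$ contains the nearest node of row $t$ to the left of $z$ or the nearest one to the right of $z$. If $z$ is a node and $t\ge1$, then some shortest path from $z$ to $u$ starts with the rung below $z$.
\end{lemma}
\begin{proof}
Every row is a shortest path, which settles the case $t=0$. Let $t\ge1$, and let $v$ be the last vertex of row $t$ on a shortest path from $z$ to $u$. Then $v$ is a node, and the path continues down its rung. We may assume that the path follows row $t$ from $z$ to $v$. Let $v'$ be the first node on this part. Going down the rung of $v'$ and then along row $t-1$ to the foot of the rung of $v$ gives a path of the same length.
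\end{proof}

\begin{lemma}\label{lem:sort}
For every node $v_{t,j}$ and all $-K\le a<b\le K$,
\[
d(v_{t,j},v_{0,a})-d(v_{t,j},v_{0,b})=4\,\sigma_{t,j}(a,b).
\]
\end{lemma}
\begin{proof}
Define $F_t:\Z\to\Z$ by $F_t(0)=2t+2\sum_{s\le t}(w-p_s)$ and $F_t(r)-F_t(r-1)=4p^t(r)$. It suffices to prove that $d(v_{t,j},v_{0,i})=F_t(j-i)$ for $-K\le i\le K$. We use induction on $t$. For $t=0$, both sides equal $4w|j-i|$.

Let $t\ge1$ and $r=j-i$. By Lemma~\ref{lem:descend}, some shortest path goes down the rung of $v_{t,j}$ and then passes through $v_{t-1,j}$ or $v_{t-1,j-1}$. By~\eqref{eq:offset} and induction, its length is
\begin{equation}\label{eq:rec}
2+2(w-p_t)+\min\{F_{t-1}(r),\;F_{t-1}(r-1)+4p_t\},
\end{equation}
where the second term of the minimum is omitted if $j=-K$ and the first is omitted if $j=K+t$.

Let $r_0\in[t]$ be an index at which $p_t$ can be inserted into the sorted list of $p_1,\dots,p_{t-1}$. Then $p^{t-1}(r)\le p_t$ for $r<r_0$ and $p^{t-1}(r)\ge p_t$ for $r\ge r_0$. So the minimum is attained by the first term if $r<r_0$, and by the second term otherwise. The omissions are harmless, because $j=-K$ implies $r\le0$ and $j=K+t$ implies $r\ge t$. As a function of $r$, the expression~\eqref{eq:rec} has value $F_t(0)$ at $0$. Its increment from $r-1$ to $r$ is $4p^{t-1}(r)$ for $r<r_0$, is $4p_t$ for $r=r_0$, and is $4p^{t-1}(r-1)$ for $r>r_0$. In each case this is $4p^t(r)$, so~\eqref{eq:rec} equals $F_t(r)$.
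\end{proof}

\subsection{A Characterization for Walls}

It remains to determine the sets $\Res(z)$.

\begin{lemma}\label{lem:gadget}
Let $\pi_i=(a,b,c,\alpha,\beta)$, and let $z$ be a vertex that is not inside the gadget of $\pi_i$. Then $\pi_i\in\Res(z)$ if and only if
\begin{equation}\label{eq:test}
d(z,v_{0,a})-d(z,v_{0,b})>4\alpha\quad\text{and}\quad d(z,v_{0,b})-d(z,v_{0,c})<4\beta .
\end{equation}
Moreover, if $\pi_i\in\Res(z)$ and a node $u$ lies on a shortest path from $z$ to $v_{0,b}$, then $\pi_i\in\Res(u)$.
\end{lemma}
\begin{proof}
Write $\varphi(x)=d(z,(x,0))$ and $L=8i+6$. A shortest path from $z$ to $x_i$ or $y_i$ enters the gadget for the last time at $(A,0)$, $(B,0)$, or $(C,0)$. Within the gadget, both $x_i$ and $y_i$ have distance $L+B''-A$ from $(A,0)$ and distance $L+C-B''$ from $(C,0)$.

Suppose that a path enters at $(B,0)$ and later meets a side. Then it is no shorter than the path that follows row $0$ to that side and descends along it. A path from $(B,0)$ that avoids the sides cannot reach $y_i$. It reaches $x_i$ only through the leg, the link, and the stub, and then it has length $L+(B-B')+(B''-B')$. Therefore,
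\begin{align*}
d(z,y_i)&=L+\min\{\varphi(A)+B''-A,\ \varphi(C)+C-B''\},\\
d(z,x_i)&=\min\{d(z,y_i),\ L+\varphi(B)+B+B''-2B'\}.
\end{align*}
These values differ if and only if $\varphi(A)-\varphi(B)>A+B-2B'$ and $\varphi(B)-\varphi(C)<C-B-2(B''-B')$. By~\eqref{eq:shift}, this is~\eqref{eq:test}.

For the last statement, replace $z$ by $u$. The distance to $v_{0,b}$ drops by exactly $d(z,u)$, and the distances to $v_{0,a}$ and $v_{0,c}$ drop by at most $d(z,u)$. So~\eqref{eq:test} is preserved.
\end{proof}

We can now state the characterization on which all our reductions rest.

\begin{theorem}\label{thm:wall}
Given a plan, one can construct in time polynomial in its size a grid graph $G$ of maximum degree~$3$, with a set $\Res(z)$ of probes for each vertex $z$, such that the following hold.
\begin{enumerate}
\item[(i)] $\md(G)-2$ is the least number of sets $\Res(z)$ that together contain all probes.
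\item[(ii)] For every position $(t,j)$, there is a vertex $z$ with $\Res(z)=\Det(t,j)$.
\item[(iii)] Every vertex $z$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\Res(z)\subseteq\Det(t,j)\cup\Det(t,j+1)$ for some position $(t,j)$;
\item[(b)] $\Res(z)\subseteq\{\pi\}\cup\Det(0,a)\cup\Det(0,b)\cup\Det(0,c)$ for some probe $\pi$ with ports $a,b,c$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
The graph and (i) are given by Lemmas~\ref{lem:grid} and~\ref{lem:forced}. By Lemmas~\ref{lem:sort} and~\ref{lem:gadget}, $\Res(v_{t,j})=\Det(t,j)$ for every node. If $j<-K$, then every probe has $\sigma_{t,j}(a,b)=-w(b-a)<\alpha$. If $j>K+t$, then every probe has $\sigma_{t,j}(b,c)=w(c-b)>\beta$. In both cases $\Det(t,j)=\emptyset$, and we take a leaf for $z$. This proves (ii).

We turn to (iii). The four leaves satisfy (a). A vertex on a row satisfies (a) by Lemma~\ref{lem:descend} and the last statement of Lemma~\ref{lem:gadget}. Let $z$ be the midpoint of the rung below $v_{t,j}$. By Lemma~\ref{lem:descend}, $z$ is exactly one step closer than $v_{t,j}$ to every node of row $0$. Hence, $\Res(z)=\Det(t,j)$ by~\eqref{eq:test}. Finally, let $z$ be inside the gadget of a probe $\pi$ with ports $a,b,c$. Every path from $z$ to row $0$ contains $v_{0,a}$, $v_{0,b}$, or $v_{0,c}$. Applying the last statement of Lemma~\ref{lem:gadget} to each probe other than $\pi$ gives (b).
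\end{proof}

\section{NP-Hardness and W[2]-Hardness on Grid Graphs}\label{sec:w2}

Let $H$ be a hypergraph with vertex set $[m]$ and edges $e_1,\dots,e_n$, and let $1\le k\le m$. We construct a plan whose graph has metric dimension at most $k+2$ if and only if $\tau(H)\le k$.

For $0\le v\le m$ and $0\le i\le n$, let $\chi_{v,i}=1$ if $i\ge1$ and $v\in e_i$, and let $\chi_{v,i}=0$ otherwise. For $v\in[m]$ and $i\in[n]$, put
\[
q_{v,i}=3\bigl(n(m-v)+i\bigr),\qquad q'_{v,i}=q_{v,i}+\chi_{v,i}-\chi_{v,i-1}.
\]
The numbers $q_{v,i}$ are distinct positive multiples of $3$. So the numbers $q'_{v,i}$ are positive and are ordered in the same way. Let $w=3nm+2$ and $\rho=4w(3k+1)+2$.

The prices come in $m$ \emph{stages}. The first half of stage $v$ consists of $\rho$ copies of each of $q'_{v,1},\dots,q'_{v,n}$. The second half consists of $\rho$ copies of each of $-q_{v,1},\dots,-q_{v,n}$. Stage $v$ ends at time $t_v=2\rho nv$, and we put $t_0=0$.

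The list of probes starts with $k$ \emph{locators}: for $h\in[k]$, locator $h$ is the thin probe with center $3h$ and level $0$. It continues with the \emph{edge probes} $(-i\rho,\ i\rho,\ i\rho+1,\ \rho/2,\ 0)$ for $i=1,\dots,n$. Since $\rho>3k+1$, no span contains a port of a later probe. This completes the plan, which has size polynomial in $n$ and $m$.

Let $\nu(t)$ be the number of negative prices among $p_1,\dots,p_t$. By Lemma~\ref{lem:thin}, the position $(t,j)$ detects locator $h$ if and only if $j=\nu(t)+3h$. We call $(t,j)$ \emph{central} if $|j-\nu(t)|\le3k+1$.

\begin{lemma}\label{lem:central}
If $v\in e_i$, then every central position at time $t_v$ detects edge probe $i$. Conversely, for every time $t$ there is a $v\in\{0,\dots,m\}$ such that the central positions at time $t$ detect edge probe $i$ only if $v\in e_i$.
\end{lemma}
\begin{proof}
We have
\[
\sigma_{t,j}(-i\rho,i\rho)=\sum_{r=j-i\rho+1}^{j+i\rho}p^t(r).
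\]
Let $\Delta_i(t)$ be the value of this sum for $j=\nu(t)$. Then $\Delta_i(t)=P_i(t)-Q_i(t)$. Here $P_i(t)$ is the sum of the $i\rho$ smallest positive prices up to time $t$, and $Q_i(t)$ is the sum of the $i\rho$ smallest absolute values of negative prices up to time $t$. In both sums, missing terms count as $w$.

The numbers $q_{v,i}$ and $q'_{v,i}$ increase with $i$, and they are smaller than the corresponding numbers of all earlier stages. Hence,
\[
\Delta_i(t_v)=\rho\sum_{i'=1}^{i}(q'_{v,i'}-q_{v,i'})=\rho\,\chi_{v,i}
\]
for $v\in[m]$. We also have $\Delta_i(t_0)=0=\rho\,\chi_{0,i}$.

Both $P_i$ and $Q_i$ are nonincreasing in $t$. During the first half of stage $v$ the sum $Q_i$ is constant, so $\Delta_i(t)\le\Delta_i(t_{v-1})$. During the second half the sum $P_i$ is constant, so $\Delta_i(t)\le\Delta_i(t_v)$. Thus, for every $t$ there is a $v\in\{0,\dots,m\}$ with $\Delta_i(t)\le\rho\,\chi_{v,i}$ for all $i$.

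Changing $j$ by one changes $\sigma_{t,j}(-i\rho,i\rho)$ by at most $2w$. So every central position satisfies
\[
|\sigma_{t,j}(-i\rho,i\rho)-\Delta_i(t)|\le2w(3k+1)<\rho/2 .
\]
It also satisfies $\sigma_{t,j}(i\rho,i\rho+1)=p^t(j-i\rho)<0$, because $j-i\rho\le\nu(t)$. Therefore, it detects edge probe $i$ if $\Delta_i(t)=\rho$, and it does not if $\Delta_i(t)\le0$. Both statements follow.
\end{proof}

\begin{theorem}\label{thm:w2}
On grid graphs of maximum degree~$3$, \MD{} is NP-complete, and it is W[2]-complete for the parameter $k$. Unless ETH fails, it cannot be solved on these graphs in time $g(k)\,|V(G)|^{o(k)}$ for any computable function $g$.
\end{theorem}
\begin{proof}
Membership in NP and in W[2] holds for all graphs, because a resolving set is a hitting set for the sets $\{z: d(z,x)\ne d(z,y)\}$ with $x\neq y$. Let $G$ be the graph that Theorem~\ref{thm:wall} gives for the above plan. By Theorem~\ref{thm:hs}, it suffices to show that $\md(G)\le k+2$ if and only if $\tau(H)\le k$.

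Suppose that $v_1,\dots,v_k$ hit all edges of $H$, where repetitions are allowed. The position $(t_{v_h},\nu(t_{v_h})+3h)$ detects locator $h$. By Lemma~\ref{lem:central}, it also detects every edge probe $i$ with $v_h\in e_i$. So $\md(G)\le k+2$ by Theorem~\ref{thm:wall}(i) and~(ii).

Conversely, suppose that the sets $\Res(z)$ with $z\in Z$ contain all probes and that $|Z|\le k$. Consider a vertex $z$ such that $\Res(z)$ contains locator $h$, and apply Theorem~\ref{thm:wall}(iii). In case (a), one of $j,j+1$ equals $\nu(t)+3h$. Then both $(t,j)$ and $(t,j+1)$ are central, and neither detects another locator. In case (b), the probe $\pi$ is locator $h$, because $3h$ is a port of no other probe. Then the three positions at time $0$ are central, and none of them detects another locator.

Thus each set $\Res(z)$ contains at most one locator. As there are $k$ locators, each $z\in Z$ has exactly one. By the above, all edge probes in $\Res(z)$ are detected by central positions at a single time. By Lemma~\ref{lem:central}, the corresponding edges, if there are any, have a common vertex. These common vertices form a hitting set of size at most $k$.
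\end{proof}

\section{Hardness of Approximation on Grid Graphs}\label{sec:approx}

In this section, there is no tight budget, so we must control what a landmark can do anywhere in the graph. We use thin probes only. We first show that they simulate every hypergraph whose edges lie along straight lines. We then give two ways of putting a hypergraph in this form.

\subsection{Lifts}

A hypergraph $H$ is \emph{layered} if its vertex set is partitioned into sets $V_1,\dots,V_h$ such that every edge has at most one vertex in each $V_t$. A \emph{line} is a function $\ell(t)=a+bt$ with integer coefficients $a,b$.

\begin{definition}
Let $H$ be a layered hypergraph, let $\mathcal L$ be a finite nonempty set of lines, and assign an edge $e(\ell)$ of $H$ to each $\ell\in\mathcal L$. The resulting \emph{lift} $H^*$ is the hypergraph that has, for each $\ell\in\mathcal L$, the edge
\[
\ell^*=\{(v,\ell(t)) : t\in[h],\ v\in e(\ell)\cap V_t\}.
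\]
Its vertices are the pairs that occur in these edges.
\end{definition}

\begin{lemma}\label{lem:lift}
Given a lift $H^*$, one can construct a grid graph $G$ of maximum degree~$3$ with
\[
\tau(H^*)/4\le\md(G)-2\le\tau(H^*).
\]
The running time is polynomial in the size of $H$, in $h$, and in the largest absolute value of a coefficient of a line.
\end{lemma}
\begin{proof}
We first turn the lines into curves, and then turn the curves into a plan.

Adding a fixed line to all members of $\mathcal L$ gives an isomorphic lift. So we may assume that all coefficients lie in $[R]$ for some polynomially bounded $R$. Number the lines $\ell_i(t)=a_i+b_it$, for $i\in[n]$, in increasing lexicographic order of $(b_i,a_i)$. Let $g_i(t)=(R+t)\ell_i(t)$. For $t\ge1$,
\[
g_i(t)-g_i(t-1)=a_i+(R+2t-1)\,b_i ,
\]
which is positive and strictly increasing in $i$.

Let $V(H)=[m]$ and $W=m+n$. For $0\le t\le h$, define $o_i(t)=v$ if $t\ge1$ and $e(\ell_i)\cap V_t=\{v\}$, and $o_i(t)=m+i$ otherwise. Then $o_i(t)\in[W]$. The $i$th \emph{curve} is
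\[
\gamma_i(t)=3\bigl(2Wg_i(t)+o_i(t)\bigr)\qquad(0\le t\le h).
\]
Since $|o_i(t)-o_i(t-1)|<W$, the increments $\delta_i(t)=\gamma_i(t)-\gamma_i(t-1)$ satisfy
\begin{equation}\label{eq:approach}
0<\delta_1(t)<\dots<\delta_n(t)\qquad(t\in[h]).
\end{equation}
Moreover, $\gamma_i(t)=\gamma_{i'}(t)$ if and only if $\ell_i(t)=\ell_{i'}(t)$ and $o_i(t)=o_{i'}(t)$. In particular, the values $\gamma_i(0)$ are distinct multiples of $3$.

Say that a \emph{point} $(t,x)\in\{0,\dots,h\}\times\Z$ \emph{pierces} curve $i$ if $\gamma_i(t)=x$. Let $(v,x)$ be a vertex of $H^*$ with $v\in V_t$. Then the point $(t,\,3(2W(R+t)x+v))$ pierces exactly the curves $i$ with $(v,x)\in\ell_i^*$. A point that is not of this form pierces at most one curve, so it can be replaced by a point of this form. Hence, the least number of points that pierce all curves is $\tau(H^*)$.

We now define the plan. Let $w=2n+1$, and let probe $i$ be the thin probe with center $\gamma_i(0)$ and level $2i$. The spans are pairwise disjoint. The prices come in $h$ stages. With $\delta_0(t)=0$, stage $t$ consists of $\delta_i(t)-\delta_{i-1}(t)$ copies of the price $2i-1$ for $i=1,\dots,n$, in this order. This is well defined by~\eqref{eq:approach}, and the plan has polynomial size. Let $G$ be its graph.

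Among the first $s$ prices of stage $t$, exactly $\min\{s,\delta_i(t)\}$ are smaller than $2i$. By Lemma~\ref{lem:thin}, the position with second coordinate $j$ that comes $s$ steps into stage $t$ detects probe $i$ if and only if
\begin{equation}\label{eq:trace}
j=\gamma_i(t-1)+\min\{s,\delta_i(t)\}.
\end{equation}
Taking $s=0$ or $s=\delta_n(t)$, we see that the set of curves pierced by any one point corresponds to the set of probes detected by some position. So $\md(G)-2\le\tau(H^*)$ by Theorem~\ref{thm:wall}(i) and~(ii).

For general $s$, equation~\eqref{eq:trace} implies that curve $i$ is pierced by $(t-1,j-s)$ or by $(t,j)$. So in case (a) of Theorem~\ref{thm:wall}(iii), four points pierce the curves of all probes in $\Res(z)$. In case (b) we have $\Res(z)\subseteq\{\pi\}$, because no port of $\pi$ is the center of another probe. Then one point suffices. It follows that $\tau(H^*)\le4(\md(G)-2)$.
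\end{proof}

\subsection{A Random Lift}

Every hypergraph is layered if each vertex forms its own layer. Assigning the edges to the lines at random then multiplies $\tau$ by a known amount, up to a constant factor.

\begin{lemma}\label{lem:random}
Let $H$ have vertex set $[h]$, layers $V_t=\{t\}$, and a list of $m$ edges. Let $M=8hm$, and let $\mathcal L$ consist of the lines $a+bt$ with $a\in[hM]$ and $b\in[M]$. Choose the edges $e(\ell)$ independently and uniformly from the list. Then $\tau(H^*)\le2hM\tau(H)$ always holds, and $\tau(H^*)>hM\tau(H)/2$ holds with probability at least $1/2$.
\end{lemma}
\begin{proof}
The vertices of $H^*$ lie in $U=[h]\times[2hM]$. If $S$ is a hitting set of $H$, then $S\times[2hM]$ meets every edge of $H^*$. This gives the upper bound.

Fix $S\subseteq U$ with $|S|\le hM\tau(H)/2$. For a line $\ell$, let $S_\ell=\{t\in[h]:(t,\ell(t))\in S\}$. Then $S$ meets $\ell^*$ if and only if $S_\ell$ meets $e(\ell)$. Each element of $U$ lies on at most $M$ lines, so $\sum_\ell|S_\ell|\le hM^2\tau(H)/2$. Hence, at least half of the $hM^2$ lines have $|S_\ell|<\tau(H)$. For each of these lines, $S_\ell$ misses $e(\ell)$ with probability at least $1/m$, and these events are independent. So $S$ meets all edges of $H^*$ with probability at most
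\[
(1-1/m)^{hM^2/2}\le\exp(-4h^2M).
\]
There are at most $2^{2h^2M}$ choices for $S$, and the union bound finishes the proof.
\end{proof}

\begin{theorem}\label{thm:log}
There is an $\varepsilon>0$ such that, unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm approximates \MD{} within a factor $\varepsilon\log|V(G)|$ on grid graphs of maximum degree~$3$.
\end{theorem}
\begin{proof}
Let $(H,k)$ be an instance of the problem in Theorem~\ref{thm:rs}, and let $N=|V(H)|+|E(H)|$. Repeat edges until their number is a power of two, so that uniform edges can be sampled with fair coins. Apply Lemma~\ref{lem:random} and then Lemma~\ref{lem:lift}. We obtain a graph $G$ with $|V(G)|\le N^{c_1}$ for an absolute constant $c_1$. We always have $\md(G)\le3hM\tau(H)$, and with probability at least $1/2$ we have $\md(G)>hM\tau(H)/8$.

Let $\varepsilon=c_0/(24c_1)$, and suppose that the approximation algorithm exists. Run it on $G$, and accept if it returns a resolving set of size at most $\frac18c_0hMk\log N$. If $\tau(H)\le k$, then we always accept. If $\tau(H)>c_0k\log N$, then we reject with probability at least $1/2$. Thus $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$.
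\end{proof}

\subsection{An Explicit Lift}

If the number of layers is constant, then the random assignment can be replaced by an explicit one. Let $q$ be a prime and let $\Omega=\F_q^D$. For $u=(u_1,\dots,u_h)\in\Omega^h$, let $u_{-t}$ be the tuple $u$ without $u_t$, and let
\[
\psi(u)=\sum_{i=1}^{D}u_{1,i}\,u_{2,i}\cdots u_{h,i}\in\F_q .
\]
The next lemma is the discrepancy bound of Babai, Nisan, and Szegedy~\cite{BNS}, adapted to $\F_q$. We include the short argument.

\begin{lemma}\label{lem:bns}
Let $h\ge2$, and let $Y\subseteq\Omega^h$ have an indicator function of the form $\prod_{t=1}^h g_t(u_{-t})$, where each $g_t$ takes values in $\{0,1\}$. For uniformly random $u$ and every $y\in\F_q$,
\[
\Pr[u\in Y\text{ and }\psi(u)=y]\ \ge\ \Pr[u\in Y]/q-(h/q)^{D/2^h}.
\]
\end{lemma}
\begin{proof}
Let $\omega=\exp(2\pi\mathrm i/q)$ and $\xi\in\F_q\setminus\{0\}$. Apply the Cauchy--Schwarz inequality once for each $t\in[h]$. The $t$th application duplicates the variable $u_t$ and removes all copies of $g_t$. As $\psi$ is multilinear, the result is
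\[
\Bigl|\E_u\ \omega^{\xi\psi(u)}\prod_tg_t(u_{-t})\Bigr|^{2^h}\le\E_{u,u'}\ \omega^{\xi\psi(u-u')}=\Pr[z_1\cdots z_{h-1}=0]^D\le(h/q)^D,
\]
where $z_1,\dots,z_{h-1}$ are independent and uniform in $\F_q$. Now write the indicator of $\psi(u)=y$ as $\frac1q\sum_{\xi\in\F_q}\omega^{\xi(\psi(u)-y)}$. The term $\xi=0$ contributes $\Pr[u\in Y]/q$, and the other terms together contribute at most $(h/q)^{D/2^h}$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:explicit}
Fix $h\ge2$. Given a layered hypergraph $H$ with $h$ layers, one can compute in polynomial time a positive integer $J$ and a lift $H^*$, with polynomially bounded coefficients, such that $J\tau(H)/2<\tau(H^*)\le J\tau(H)$.
\end{lemma}
\begin{proof}
Let $q$ be the least prime with $q\ge\max\{h^2,|E(H)|\}$, and fix a surjection $\eta:\F_q\to E(H)$. Let $D=2^{h+3}$, $M=|\Omega|=q^D$, $\Lambda=hM$, and $J=M^{h-1}$. Fix a bijection $x\mapsto\bar x$ from $\Omega$ to $\{0,\dots,M-1\}$. For every $u\in\Omega^h$, take the line
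\[
\ell_u(t)=\sum_{j=1}^{h}(t-j)\,\Lambda^{j-1}\,\bar u_j ,
\]
and assign to it the edge $\eta(\psi(u))$. Since $h$ and $D$ are constants, the coefficients are polynomially bounded.

A sum $\sum_j z_j\Lambda^{j-1}$ with integers $|z_j|<\Lambda$ vanishes only if all $z_j$ vanish. Hence, the lines $\ell_u$ have distinct slopes. For the same reason, for $t\in[h]$ we have $\ell_u(t)=\ell_{u'}(t)$ if and only if $u_{-t}=u'_{-t}$. So we may write the vertices of $H^*$ as pairs $(v,u_{-t})$ with $v\in V_t$. There are at most $J$ such pairs for each $v$, which gives $\tau(H^*)\le J\tau(H)$.

Let $S$ be a set of at most $J\tau(H)/2$ such pairs, and put
\[
S_u=\bigcup_{t\in[h]}\{v\in V_t:(v,u_{-t})\in S\}.
\]
For uniform $u$ we have $\E|S_u|=|S|/J\le\tau(H)/2$. So with probability at least $1/2$, the set $S_u$ has fewer than $\tau(H)$ elements and misses some edge of $H$. Hence, there is a $y\in\F_q$ such that the set $Y=\{u: S_u\cap\eta(y)=\emptyset\}$ has probability at least $1/(2q)$. This set has the form required by Lemma~\ref{lem:bns}, and therefore
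\[
\Pr[u\in Y\text{ and }\psi(u)=y]\ge\frac1{2q^2}-\Bigl(\frac hq\Bigr)^8\ge\frac1{2q^2}-\frac1{q^4}>0 .
\]
For any such $u$, the set $S$ misses the edge $\ell_u^*$.
\end{proof}

\begin{theorem}\label{thm:const}
For every constant $c\ge1$, it is NP-hard to approximate \MD{} within a factor $c$ on grid graphs of maximum degree~$3$.
\end{theorem}
\begin{proof}
Fix an integer $f\ge24c+2$, and let $(H_0,k)$ be an instance of the problem in Theorem~\ref{thm:dgkr}. We first make $H_0$ layered. Let $h=2f$, and let $H$ have the layers $V_t=\{t\}\times V(H_0)$ for $t\in[h]$. For every edge $\{v_1,\dots,v_f\}$ of $H_0$ and all distinct $t_1,\dots,t_f\in[h]$, let $\{(t_1,v_1),\dots,(t_f,v_f)\}$ be an edge of $H$. We claim that
\[
f\,\tau(H_0)\le\tau(H)\le2f\,\tau(H_0).
\]
For the upper bound, take all copies of the vertices in a hitting set of $H_0$. For the lower bound, let $S$ be a hitting set of $H$. If every vertex of some edge of $H_0$ had at least $f$ copies outside $S$, then we could greedily choose such copies in distinct layers, and $S$ would miss an edge of $H$. So the vertices with more than $f$ copies in $S$ form a hitting set of $H_0$. This proves the claim.

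Apply Lemma~\ref{lem:explicit} and then Lemma~\ref{lem:lift} to $H$. In polynomial time we obtain a grid graph $G$ of maximum degree~$3$ with
\[
Jf\,\tau(H_0)/8<\md(G)\le2Jf\,\tau(H_0)+2\le3Jf\,\tau(H_0).
\]
If $\tau(H_0)\le k$, then $\md(G)\le3Jfk$. If $\tau(H_0)>(f-2)k\ge24ck$, then $\md(G)>3cJfk$. A $c$-approximation algorithm would distinguish these two cases.
\end{proof}

\section{Conclusions and Open Problems}

We have shown that \MD{} remains NP-complete, W[2]-complete, and hard to approximate on grid graphs of maximum degree~$3$. Under ETH and $\mathrm{NP}\ne\mathrm{ZPP}$ respectively, the best running time on planar graphs is $n^{\Theta(k)}$ and the best approximation ratio is $\Theta(\log n)$, as on general graphs.

Several questions remain. First, our logarithmic lower bound uses a randomized reduction, and under $\mathrm{P}\ne\mathrm{NP}$ we exclude only constant factors. A polynomial-time construction of the assignment in Lemma~\ref{lem:random} would close this gap.

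Second, the bricks of our walls are holes in the grid. The case of grids without holes, which was also raised in~\cite{DPSL}, is not covered by our construction.

Finally, our reductions need an unbounded number of rows. In view of Benoit's theorem~\cite{Benoit}, it is natural to ask whether \MD{} is fixed-parameter tractable in $k$, or has a constant-factor approximation, on series-parallel graphs or on $2$-outerplanar graphs.

\begin{thebibliography}{99}
\bibitem{AD} A.~Abboud, S.~Dahlgaard. Popular conjectures as a barrier for dynamic planar graph algorithms. FOCS 2016.
\bibitem{AMS} N.~Alon, D.~Moshkovitz, S.~Safra. Algorithmic construction of sets for $k$-restrictions. \emph{ACM Trans.\ Algorithms} 2, 2006.
\bibitem{BNS} L.~Babai, N.~Nisan, M.~Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J.\ Comput.\ Syst.\ Sci.} 45, 1992.
\bibitem{BFGR} R.~Belmonte, F.~V.~Fomin, P.~A.~Golovach, M.~S.~Ramanujan. Metric dimension of bounded tree-length graphs. \emph{SIAM J.\ Discrete Math.} 31, 2017.
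\bibitem{Benoit} T.~Benoit. Metric Dimension is NP-complete on graphs of treewidth two. arXiv:2610.21133, 2026.
\bibitem{BP} \'E.~Bonnet, N.~Purohit. Metric dimension parameterized by treewidth. \emph{Algorithmica} 83, 2021.
\bibitem{COS} D.~Chakraborty, S.~Ordyniak, S.~Siebertz. Metric Dimension parameterized by bag-connected treewidth and bag-connected pathwidth. arXiv:2611.09733, 2026.
\bibitem{CHKX} J.~Chen, X.~Huang, I.~A.~Kanj, G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J.\ Comput.\ Syst.\ Sci.} 72, 2006.
\bibitem{DPSL} J.~D\'iaz, O.~Pottonen, M.~Serna, E.~J.~van Leeuwen. Complexity of metric dimension on planar graphs. \emph{J.\ Comput.\ Syst.\ Sci.} 83, 2017. arXiv:1107.2256.
\bibitem{DGKR} I.~Dinur, V.~Guruswami, S.~Khot, O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM J.\ Comput.} 34, 2005.
\bibitem{DF} R.~G.~Downey, M.~R.~Fellows. \emph{Parameterized Complexity}. Springer, 1999.
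\bibitem{FPS} S.~Felsner, A.~Pilz, P.~Schnider. Arrangements of approaching pseudo-lines. \emph{Discrete Comput.\ Geom.} 67, 2022.
\bibitem{GJ} M.~R.~Garey, D.~S.~Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{HM} F.~Harary, R.~A.~Melter. On the metric dimension of a graph. \emph{Ars Combin.} 2, 1976.
\bibitem{HN} S.~Hartung, A.~Nichterlein. On the parameterized and approximation hardness of metric dimension. CCC 2013. arXiv:1211.1636.
\bibitem{HW} S.~Hoffmann, E.~Wanke. Metric dimension for Gabriel unit disk graphs is NP-complete. ALGOSENSORS 2012.
\bibitem{KRR} S.~Khuller, B.~Raghavachari, A.~Rosenfeld. Landmarks in graphs. \emph{Discrete Appl.\ Math.} 70, 1996.
\bibitem{KAR} V.~S.~A.~Kumar, S.~Arya, H.~Ramesh. Hardness of set cover with intersection~1. ICALP 2000.
\bibitem{LP} S.~Li, M.~Pilipczuk. Hardness of metric dimension in graphs of constant treewidth. \emph{Algorithmica} 84, 2022.
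\bibitem{RS} R.~Raz, S.~Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. STOC 1997.
\bibitem{Slater} P.~J.~Slater. Leaves of trees. \emph{Congr.\ Numer.} 14, 1975.
\end{thebibliography}

\end{document}
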